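\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\qed}{\rule{3mm}{3mm}}
\newcommand{\itbf}{\itshape\bfseries}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\PP}{\mathbb P}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}{\LARGE\bf Global problems for Toda systems on quad-graphs}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
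\vspace{5mm}

{\small {\bf Abstract.} Discrete Toda systems inherit zero curvature
representations from integrable equations on quad-graphs. We turn this
implication into an equivalence and use it to solve two global problems.
On a disc, we count the solutions of the Dirichlet problem for six Toda
systems, from the additive rational one to the elliptic one. The number is
the same for all six and depends only on how the strips of the quad-graph
pair its boundary edges. For rhombic tilings of regular polygons it is a
Genocchi or median Genocchi number. On a closed surface of genus $g\ge2$,
we count the flat connections of the additive rational system, regular and
singular, with a prescribed generic monodromy. The answer is a state sum
of the Kauffman type.}

\section{Introduction}

Quad-graphs have become a standard setting for discrete integrability.
Bobenko and Suris \cite{BS}, and independently Nijhoff \cite{N}, showed that
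a three-dimensionally consistent equation has a zero curvature
representation. The paper \cite{BS} also derived from such equations
Adler's Toda systems on planar graphs \cite{A}, with their transition
matrices. The classification \cite{ABS} leads to six Toda systems, the most
general of which is elliptic \cite{AS}.

The theory in \cite{BS} is local, and its first open question asks for a
global theory on arbitrary Riemann surfaces. The Cauchy problem was
subsequently analysed by Adler and Veselov \cite{AV}, who showed that the
strips of a quad-graph act as characteristics. Less is known about problems
which cannot be solved face by face. Bobenko and G\"unther \cite{BG} used
convexity to study real solutions of Dirichlet problems.

The enumeration of complex solutions has been studied for the equations
$\sum_k d_k/(z_0-z_k)=0$. For generic coefficients $d_k$ the answer is an
Euler characteristic \cite{OT}. Abrams and Kenyon \cite{AK} expressed it,
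for positive coefficients, through acyclic orientations. Kenyon and Lam
\cite{KL} posed the problem for coefficients with $\sum_kd_k=0$. They solved
it when the coefficients are otherwise generic and each interior vertex is
joined to each boundary vertex. These results do not cover the integrable
case, where the coefficients also sum to zero around each face, and where
the answer turns out to be different. We know of no count for general graphs
in that case, for the multiplicative or elliptic systems, or on closed
surfaces.

We show that the zero curvature representation determines these numbers.
Theorem \ref{disc} counts the solutions of the Dirichlet problem for all six
systems. Theorem \ref{closed} counts the flat connections of the additive
rational system on a closed surface of any genus $g\ge2$. The latter count
includes singular connections, which are locally limits of ordinary
solutions. In both proofs we let the labels of the quad-graph coalesce. Each
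crossing of two strips then splits into its two smoothings, as in a skein
relation.

Several ideas come from elsewhere. The reading of B\"acklund transformations
as modifications of bundles goes back at least to \cite{LOZ}, and curves
carrying such modifications appear as 't Hooft lines in \cite{CGY}.
Configuration spaces of modifications at one point were related to planar
diagrams in \cite{CK}, \cite{FKK}. The form of Theorem \ref{closed} is
suggested by the Frobenius structure conjecture of Gross, Hacking and Keel,
which expresses structure constants as numbers of rational curves. That
conjecture was proved in \cite{KY} for varieties containing an open torus;
for the link with surfaces with marked points see \cite{MQ}. Our proofs do
not use these results.

Sect.~\ref{S2} introduces the Toda systems. In Sect.~\ref{S3} we identify
their solutions with flat connections. Sect.~\ref{S4} treats the disc, and
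Sect.~\ref{S5} closed surfaces. Open questions are listed in
Sect.~\ref{S6}.

\section{Quad-graphs and discrete systems of the Toda type}\label{S2}

Let $\cD$ be a finite quad-graph on an oriented surface $S$, which is either
a closed disc or a closed surface. Its vertices are coloured black and white,
and every edge has one end of each colour. The black diagonals of the faces
form a graph $\cG$.

Join the midpoints of opposite edges in every face. The resulting curves
$\gamma_1,\dots,\gamma_n$ are the {\itbf strips}. A {\itbf labelling} assigns
a complex number to each strip, and hence to each edge. We assume throughout:
\begin{itemize}
\item No strip crosses itself, and no closed strip is contractible.
\end{itemize}
On a disc this says that all strips are simple arcs, as they are in any
rhombic tiling.

Let $z_0$ be the field at an interior black vertex, and let
$\alpha_1,\dots,\alpha_m$ be the labels of the edges at this vertex, in
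positive cyclic order. Let $z_k$ be the field at the other black corner of
the face between the edges $k$ and $k+1$. Put $d_k=\alpha_k-\alpha_{k+1}$.
This number is the same at both ends of an edge of $\cG$, and $\sum_kd_k=0$.
The six {\itbf Toda systems} are
\begin{gather}
\sum_{k=1}^m\frac{d_k}{z_0-z_k}=0,\label{A}\\
\prod_{k=1}^m\frac{\vartheta(z_k-z_0+d_k)}{\vartheta(z_k-z_0-d_k)}=1,
\qquad \vartheta(z)=z,\ \sinh z,\label{B}\\
\prod_{k=1}^m\frac{\vartheta(z_k-z_0+d_k)\,\vartheta(z_k+z_0-d_k)}
{\vartheta(z_k-z_0-d_k)\,\vartheta(z_k+z_0+d_k)}=1,
\qquad \vartheta(z)=z,\ \sinh z,\ \sigma(z).\label{C}
\end{gather}
The {\itbf additive rational} system (\ref{A}) comes from the cross-ratio
equation. The {\itbf elliptic} system is (\ref{C}) with the Weierstrass
function $\sigma$; it comes from the equation Q4.

\begin{definition}\label{sol}
A {\itbf solution} is a function on the black vertices which satisfies the
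equations at the interior ones and is nondegenerate in the following sense.
For (\ref{A}), which is M\"obius invariant, the values lie in $\hC$ and differ
at the two ends of each edge of $\cG$. For (\ref{B}) and (\ref{C}), no factor
$\vartheta$ belonging to an edge vanishes, and the values are taken modulo
the zeros of $\vartheta$. For (\ref{C}) they are also taken up to sign, and
$\vartheta(2z)\ne0$.
\end{definition}
The last condition discards the values of $z_0$ for which (\ref{C}) holds
identically. The word ``generic'' will always refer to a dense Zariski open
set.

\section{Flat connections and Toda systems}\label{S3}

\subsection{Definition}

A transition matrix with determinant $\lambda-\alpha$ acts as a M\"obius
transformation which degenerates at $\lambda=\alpha$. We describe such
matrices without choosing a gauge.

Let $Y=\PP(E)$ be the ruled surface of lines in a rank two bundle $E$ on a
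curve $C$. Let $x\in Y$ lie over $a\in C$. The sections of $E$ whose value at
$a$ lies in $x$ form a subsheaf $E'$. The birational map
$Y\dashrightarrow\PP(E')$ is the {\itbf elementary transformation} with centre
$x$. Its inverse is again elementary.

The {\itbf index} of $Y$ is the maximum of $2\deg L-\deg E$ over the line
subbundles $L\subset E$. Under an elementary transformation, $2\deg L-\deg E$
increases by one if $L$ passes through the centre and decreases by one
otherwise. So the index changes by $\pm1$.

We use two kinds of ruled surfaces. Each kind has a distinguished surface
$W$, and every other surface has a {\itbf value} in $\hC$.
\begin{itemize}
\item {\itbf Rational case.} Here $C=\PP^1$, and the fibre over
$\lambda=\infty$ is identified with $\hC$. All maps respect this frame. A
transformation with label $\alpha$ has its centre over $\alpha$. The surface
$W=\PP^1\times\hC$ is the only one of index $0$. Any other surface has a
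unique maximal subbundle, whose point over $\infty$ is the value.

\item {\itbf Elliptic case.} Here $C$ is the elliptic curve of $\sigma$. For
a line bundle $L$, let $\Sigma L\in C$ be the sum of its divisor. The bundle
$E$ carries a marking $\kappa\in C$ with $2\kappa=\Sigma\det E$, and
$(E,\kappa)$ is identified with $(E\otimes L,\kappa+\Sigma L)$. A
transformation with label $\alpha$ has its centre over $2\alpha$ and replaces
$\kappa$ by $\kappa-\alpha$. The surface $W$ is given by the stable bundle of
degree one with $\kappa=0$. It is the only one of negative index \cite{At}.
The value of any other surface is $\wp(\Sigma L-\kappa)$, where $L$ is a
maximal subbundle. If $L$ is not unique, the choice affects only the sign of
$\Sigma L-\kappa$.
\end{itemize}

\begin{lemma}\label{basic}
a) The surface $W$ has no automorphisms, and being isomorphic to $W$ is an
open condition.

b) The value of a transform of $W$, as a function of the centre in a given
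fibre, is an isomorphism onto $\hC$. A generic further transform is again $W$.

c) Let two surfaces different from $W$ be related by an elementary
transformation, with label $0$ in the elliptic case. Then their values
coincide.
\end{lemma}
{\bf Proof.} In the rational case a) and b) are immediate. In the elliptic
case a) follows from stability. For b), each line bundle $L$ of degree zero
has a unique map, up to a factor, into the stable bundle $E$ of degree one,
and this map has no zeros. Hence $L\subset E'$ for exactly one centre. The
value, which is the modulus of the semistable bundle $E'$, is therefore a
bijective morphism. Moreover, $E'$ has at most two subbundles of degree zero,
and any centre outside them gives $W$.

For c), a maximal subbundle on the surface with the larger index induces a
maximal subbundle on the other one. Its point over $\infty$, respectively the
point $\Sigma L-\kappa$, does not change. \qed

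\begin{definition}
A {\itbf flat connection} on $\cD$ assigns a surface $Y_v$ to each vertex and
an elementary transformation with the given label to each edge. The
composition around every face is the identity, and the indices at white
vertices have the parity of the index of $W$. The connection is
{\itbf regular} if all white surfaces are $W$, and {\itbf singular} otherwise.
Connections are considered up to isomorphism.
\end{definition}
In the rational case, trivialize the surfaces over $\C$. The edges then carry
polynomial matrices $L_e(\lambda)$ with $\det L_e=\lambda-\alpha(e)$, and we
obtain a loop group connection in the sense of \cite{BS}.

Near a point of $C$, only the edges with the corresponding label fail to be
isomorphisms. Hence a face with two different labels is determined by the
surface at one corner and two arbitrary centres on it.

For closed $S$ we use only the rational case. Let $\pi=\pi_1(S)$ and
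$\rho:\pi\to PGL_2(\C)$. A solution {\itbf with monodromy} $\rho$ is a
solution on the universal cover with $z(\delta v)=\rho(\delta)z(v)$ for
$\delta\in\pi$. A connection with monodromy $\rho$ is a $\pi$-equivariant
connection on the universal cover, with $\pi$ acting on the frames by $\rho$.
Its holonomy is a homomorphism $\rho_\lambda:\pi\to PGL_2(\C(\lambda))$ with
$\rho_\infty=\rho$.

\subsection{Additive rational Toda system}

\begin{proposition}\label{rat}
Let the labels of the strips be pairwise distinct. The values at the black
vertices give a bijection between regular connections and solutions of
(\ref{A}). The same holds for connections and solutions with monodromy $\rho$.
\end{proposition}
{\bf Proof.} Consider the $k$-th face at a black vertex, and let the white end
of the edge $k$ carry $W$. The centres on it are $(\alpha_k,z_0)$ and
$(\alpha_{k+1},z_k)$. If $z_0=z_k$, the other white corner has index $2$.
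Otherwise it carries $W$, and the map between the white corners is
\begin{equation}\label{T}
T_k=(\lambda-\alpha_k)P+(\lambda-\alpha_{k+1})(I-P),
\end{equation}
where $P$ projects onto the line $z_0$ along the line $z_k$. The faces fit
together around an interior black vertex exactly when $T_m\cdots T_1$ is
scalar. There is no condition at white vertices, because $W$ has no
automorphisms.

Move $z_0$ to $\infty$. Then $T_k$ acts on the fibre coordinate by
$y_k\mapsto y_{k+1}$, where
\[
(\lambda-\alpha_{k+1})y_{k+1}=(\lambda-\alpha_k)y_k+d_kz_k.
\]
The composition is the identity if and only if $\sum_kd_kz_k=0$. This is
(\ref{A}) for $z_0=\infty$. The construction commutes with M\"obius
transformations, which gives the last claim. \qed
\vspace{2mm}

Up to a factor and the substitution $\lambda\mapsto1/\lambda$, (\ref{T}) is the
transition matrix of \cite{A}, \cite{BS}.

\subsection{Elliptic Toda system}

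\begin{proposition}\label{ell}
Let $S$ be a disc, and let the points $2\alpha\in C$ of different strips be
distinct. Solutions $z$ of the elliptic Toda system correspond bijectively to
the regular connections whose black values $\wp(z)$ are nondegenerate in the
sense of Definition \ref{sol}.
\end{proposition}
{\bf Proof.} A surface of index $0$ with value $\wp(z_0)$, $2z_0\neq0$, is
$\PP(L\oplus L^{-1})$, where $\deg L=0$, $\Sigma L=z_0$ and $\kappa=0$.
Represent sections of $L^2$ by functions on $\C$ with the multipliers of
$\sigma(\lambda-z_0)/\sigma(\lambda+z_0)$. This defines a coordinate on the
fibres, which automorphisms multiply by constants. A centre leads to $W$ if
and only if its coordinate is neither $0$ nor $\infty$.

Take centres over $2\alpha_k$ and $2\alpha_{k+1}$ with coordinates
$p_k,p_{k+1}\in\C^*$. The doubly transformed bundle $E''$ has index $0$, degree
$-2$ and marking $-\alpha_k-\alpha_{k+1}$. Its value is $\wp(z_k)$ exactly when
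it contains the line bundle $M$ with
\[
\deg M=-1,\qquad \Sigma M=-w,\qquad w=\alpha_k+\alpha_{k+1}+z_k.
\]
Both components of such an inclusion $M\to L\oplus L^{-1}$ are nonzero, since
$L^{\pm1}\cap E''$ has degree $-2$. So the coordinate of $M$ is
$c\,\sigma(\lambda-w-z_0)/\sigma(\lambda-w+z_0)$ with $c\in\C^*$. It passes
through both centres, for some $c$, if and only if
\begin{equation}\label{slopes}
\frac{p_k}{p_{k+1}}=\frac{\sigma(z_k-z_0+d_k)\,\sigma(z_k+z_0-d_k)}
{\sigma(z_k-z_0-d_k)\,\sigma(z_k+z_0+d_k)}\,.
\end{equation}
The product of these relations around an interior vertex is (\ref{C}).

Conversely, given a solution, (\ref{slopes}) determines the centres on each
black surface up to an automorphism. This determines all edges, since $W$ has
no automorphisms. In each face, the double transform of one black corner has
the value of the other black corner. By (\ref{slopes}), applied at that other
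corner, the two surfaces are isomorphic together with their two centres.
Hence the face is flat. \qed

\section{Dirichlet problem and chord diagrams}\label{S4}

\subsection{The number of solutions}

Let $S$ be a disc. Denote its boundary vertices by $v_0,v_1,\dots,v_{2n}=v_0$,
with $v_0$ white, and give the number $i$ to the edge $(v_{i-1},v_i)$. The
{\itbf Dirichlet problem} prescribes the fields at $v_1,v_3,\dots,v_{2n-1}$.

The strips define a pairing $\tau$ of $\{1,\dots,2n\}$. For any pairing put
\[
P_\tau(t)=\prod_{(i<j)\in\tau}(t_j-t_i).
\]
Repeated use of the identity
\[
(t_c-t_a)(t_d-t_b)=(t_b-t_a)(t_d-t_c)+(t_d-t_a)(t_c-t_b),\qquad a<b<c<d,
\]
expands $P_\tau$ in the $P_\nu$ with non-crossing $\nu$, with non-negative
integer coefficients. The expansion is unique, because these $P_\nu$ have
different leading monomials. Let $N(\tau)$ be the coefficient of
\[
\nu_0=\{(1,2),(3,4),\dots,(2n-1,2n)\}.
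\]

\begin{theorem}\label{disc}
For each of the six systems (\ref{A})--(\ref{C}), the Dirichlet problem has at
most $N(\tau)$ isolated solutions. For generic labels and boundary values it
has exactly $N(\tau)$. For the additive rational and the elliptic systems it
then has no other solutions. In the additive rational case, any pairwise
distinct labels may be taken.
\end{theorem}
We first treat these two systems together, and then deduce the other four
cases.

\subsection{Reduction to a degree}

Take distinct labels, and let $a_k\in C$ be the point belonging to $\gamma_k$.
Consider the connections with $Y_{v_0}=W=\PP(E)$. Flatness identifies all their
surfaces birationally. The strip $\gamma_k$ divides the vertices into two
connected sets, and near $a_k$ the surfaces in each set coincide. So a
connection is the same as a choice of $n$ centres $x_k\in W$ over the points
$a_k$. The surface $Y_v$ is the transform of $W$ at the centres of the strips
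which separate $v$ from $v_0$. Thus the connections form a variety
$Z\cong(\PP^1)^n$.

By Lemma \ref{basic}b, a generic connection is regular. It is also
nondegenerate. Indeed, we may use the centres on any white surface as
coordinates, and the two black values of an adjacent face are then two of
these coordinates. By Propositions \ref{rat} and \ref{ell}, the number of
solutions for generic boundary values is the degree of the rational map
\[
b:Z\dashrightarrow\hC^n
\]
given by the black boundary values. The degree is zero if $b$ is not dominant.

\subsection{Coalescence of labels}

Let the labels vary along a smooth algebraic curve with parameter
$\varepsilon$, so that all vanish at $\varepsilon=0$. In the rational case take
the labels $\varepsilon\alpha$; by scaling, $\deg b$ is the same for all
$\varepsilon\ne0$. In the elliptic case take any such curve which contains
generic labels.

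Let $\cY$ be the family of all chains
\[
E=E_0\supset E_1\supset\dots\supset E_{2n},
\]
where the $i$-th step is an elementary transformation with the label of the
boundary edge $i$. It is a tower of $\PP^1$-bundles over the curve. For
distinct labels, $Z$ is embedded in the fibre of $\cY$ by the condition
$E_{2n}=E(-\sum a_k)$. Namely, if $\gamma_k$ joins the edges $i<j$, then step
$i$ chooses $x_k$ and step $j$ is forced. Let $\overline Z\subset\cY$ be the
closure of these varieties. Its fibre $Z_0$ at $\varepsilon=0$ is a cycle of
dimension $n$.

This cycle lies in the variety of chains with $E_{2n}=\lambda^nE$, where
$\lambda^n E$ denotes the sections vanishing to order $n$ at $0$. That is the
Springer fibre of a nilpotent operator with two Jordan blocks of size $n$. By
\cite{F}, its irreducible components correspond to the non-crossing pairings
$\nu$:
\[
B_\nu=\{E_j=\lambda^{(j-i+1)/2}E_{i-1}\ \text{ for all }(i<j)\in\nu\}.
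\]
Each $B_\nu$ is a tower of $n$ projective line bundles.

\begin{lemma}\label{mult}
The multiplicity of $B_\nu$ in $Z_0$ is the coefficient of $P_\nu$ in $P_\tau$.
\end{lemma}
{\bf Proof.} The quotients $E_{i-1}/E_i$ are line bundles on $\cY$. Put
$\xi_i=-c_1(E_{i-1}/E_i)$, and for an $n$-dimensional cycle $X$ in a fibre put
\[
V(X)=\frac1{n!}\int_X\Big(\sum_it_i\xi_i\Big)^n.
\]
This polynomial is preserved under specialization. If $\gamma_k$ joins $i<j$,
the two quotients on $Z$ are $E|_{a_k}/x_k$ and $x_k$. So $\xi_j=-\xi_i$ is the
point class of the $k$-th factor of $Z$. Therefore $V(Z_0)=V(Z)=P_\tau$.

Now give independent labels to the pairs of a non-crossing $\nu$. Require, for
each $(i<j)\in\nu$, that $E_j$ be the twist of $E_{i-1}$ by the points of the
pairs contained in $[i,j]$. For all labels this defines a tower of $n$
projective line bundles. It is $B_\nu$ for zero labels, and it is the variety
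$Z$ of the pairing $\nu$ for distinct labels. Hence $V(B_\nu)=P_\nu$ (see also
\cite{ST}). The lemma follows from the linear independence of the $P_\nu$. \qed
\vspace{2mm}

It remains to see that no solution is lost in the limit. Let $\cU\subset\cY$ be
the open set where all $E_{2i}$ give the surface $W$. The map $b$ is regular on
$\cU$.

\begin{lemma}\label{prop disc}
Let $b^0\in\hC^n$ have pairwise distinct coordinates. Then the map
$(b,\varepsilon)$ on $\overline Z\cap\cU$ is proper over a neighbourhood of
$(b^0,0)$.
\end{lemma}
{\bf Proof.} Take the closure of the graph of $b$ in
$\overline Z\times\hC^n$. It suffices to show that a chain in this closure over
$(b^0,0)$ belongs to $\cU$. Suppose that it does not. Since $E_0$ and $E_{2n}$
give $W$, there are even $i$ and $j\ge i+4$ such that $E_i$ and $E_j$ give $W$
and no bundle between them does.

By Lemma \ref{basic}a,b, the values of $E_{i+1}$ and $E_{j-1}$ are regular
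functions near this chain. So they equal two different coordinates of $b^0$.
But they coincide by Lemma \ref{basic}c. \qed
\vspace{2mm}

{\bf Proof of Theorem \ref{disc}.} Proper push-forward commutes with
specialization. So $\deg b$ equals the degree of $b$ on the cycle $Z_0\cap\cU$.
On $B_{\nu_0}$ all $E_{2i}$ are twists of $E$, and $b$ is an isomorphism by
Lemma \ref{basic}b. Any other non-crossing $\nu$ contains a pair $(i<j)$ with
$i$ even. On $B_\nu$ the black vertices $v_{i-1}$ and $v_j$ then have equal
values, so the degree is zero. Lemma \ref{mult} gives $\deg b=N(\tau)$. This is
the generic count for the additive rational and the elliptic systems.

For any of the six systems, let $I$ be the largest number of isolated solutions
over all labels and boundary values. There are as many equations as unknowns.
Hence a small holomorphic perturbation cannot decrease the number of isolated
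solutions. So $I$ is attained on an open set of data. Since the equations are
algebraic in suitable coordinates, it is attained generically. For the same
reason, $I$ cannot increase when one system degenerates to another. We have the
following degenerations.
\begin{itemize}
\item When periods tend to infinity, $\sigma(z)$ tends to $e^{-z^2/6}\sinh z$ or
to $z$. The exponentials cancel in (\ref{C}), because $\sum d_k=0$.
\item When all fields are shifted by a constant tending to $+\infty$, (\ref{C})
tends to (\ref{B}). For $\vartheta=\sinh$ this uses $\sum d_k=0$ again.
\item Under $z\mapsto\varepsilon z$, $\alpha\mapsto\varepsilon^2\alpha$, the
logarithm of (\ref{B}), divided by $-2\varepsilon$, tends to (\ref{A}).
\end{itemize}
Thus every $I$ lies between those of the additive rational and the elliptic
systems. Both of these equal $N(\tau)$. \qed

\subsection{Examples}

\begin{corollary}
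a) The number of isolated solutions is less than $(2n)^n$, however many
interior vertices there are.

b) For any rhombic tiling of a regular $2n$-gon by rhombi with the same side
length as the polygon, the generic number is a Genocchi number for odd $n$ and
a median Genocchi number for even $n$. For $n=2,3,\dots$ it equals
$1,1,2,3,8,17,56,155,\dots$
\end{corollary}
{\bf Proof.} For a), put $t_i=i$ in the expansion of $P_\tau$. In b) the pairing
is $\{(i,i+n)\}$. Nakamigawa \cite{Na} proved that its coefficient at $\nu_0$ is
the stated number. \qed

\begin{remark}{\rm
Integrability changes the count. Take a triangle of interior vertices, each
joined to two boundary vertices of its own. The space of nondegenerate fields
for (\ref{A}) has Euler characteristic $-8$. So generic coefficients with
$\sum d_k=0$ give $8$ solutions \cite{OT}. Coefficients which come from a
labelling give $4$. To see this, replace the triangle by a star, which does not
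change $\tau$. The three outer interior fields become M\"obius functions of the
central one. The remaining equation asks for the zeros of a differential on
$\hC$ with six simple poles.}
\end{remark}

\section{Closed surfaces and the skein relation}\label{S5}

\subsection{The number of flat connections}

Let $S$ be closed of genus $g\ge2$. A {\itbf state} $s$ is a choice of one
diagonal in each face of $\cD$. Smooth each crossing of strips so as to avoid
the chosen diagonal. This gives disjoint {\itbf loops}. Let $c(s)$ be the number
of contractible ones.

The other loops cut $S$ into annuli and {\itbf thick pieces}, of negative Euler
characteristic. A piece has the colour of its vertices outside the contractible
loops. Call $s$ {\itbf white} if all thick pieces are white. The
non-contractible loops of a white state form parallel families of even sizes
$2m_1,2m_2,\dots$ Put
\begin{equation}\label{sum}
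N(\cD)=\sum_{s\ {\rm white}}(-2)^{c(s)}\prod_i\binom{2m_i}{m_i}.
\end{equation}
Let $\cR$ be the irreducible component of ${\rm Hom}(\pi,PGL_2(\C))$ which
contains the Fuchsian representations.

\begin{theorem}\label{closed}
Let the labels be pairwise distinct. For generic $\rho\in\cR$ there are exactly
$N(\cD)$ flat connections with monodromy $\rho$, and each is infinitesimally
rigid. The regular ones are precisely the solutions of the additive rational
Toda system with monodromy $\rho$.
\end{theorem}
The last sentence is Proposition \ref{rat}. For the rest, we compute an
intersection number in Sect.~\ref{S52}--\ref{S54}, and show in Sect.~\ref{S55}
that it is the actual number of connections.

Call $\rho$ {\itbf admissible} if ${\rm tr}^2\rho(\delta)\neq4\det\rho(\delta)$
for all $\delta\ne1$. Fuchsian representations are admissible, so admissible
representations are Zariski dense in $\cR$. They are faithful. Since solvable
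subgroups of $\pi$ are cyclic, no non-abelian subgroup of $\pi$ then fixes a
point of $\hC$. Until Sect.~\ref{S55} we fix an admissible $\rho$.

\subsection{Degeneration of faces}\label{S52}

Consider a face $(v_0,v_1,v_2,v_3)$ with labels $\varepsilon\alpha$,
$\varepsilon\beta$, where $\alpha\ne\beta$. In a local fibre coordinate $y$ on
$Y_{v_0}$, let $x,x'$ be the centres leading to $v_1,v_3$. The surface $Y_{v_1}$
has the coordinate $(y-x)/(\lambda-\varepsilon\alpha)$. So the centre $q\in\PP^1$
on it which leads to $v_2$ satisfies
\begin{equation}\label{face}
x'-x=\varepsilon(\beta-\alpha)\,q.
\end{equation}
This equation defines a family of flat faces for all $\varepsilon$. At
$\varepsilon=0$ it has two components, each of multiplicity one. On the
component $x=x'$ we have $Y_{v_1}=Y_{v_3}$. On the component $q=\infty$ we have
$Y_{v_0}=Y_{v_2}$. In either case the common surface carries two arbitrary
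centres. This is the skein relation.

Let $Q$ be the stack, over the $\varepsilon$-line, of independent choices of such
a face for every face of $\cD$. Framed ruled surfaces form a smooth stack of
dimension zero. So $Q$ is flat over the line, of relative dimension $2F$, where
$F$ is the number of faces.

For a state $s$, give its loops $\ell$ labels $\varepsilon\beta_\ell$ with
distinct $\beta_\ell$. Define a second family $Q^s$: in each face, choose one
surface for both ends of the diagonal, and two centres on it over the labels of
the two arcs. This family is smooth. By (\ref{face}), the fibres at
$\varepsilon=0$ satisfy
\begin{equation}\label{skein}
[Q_0]=\sum_s\,[Q^s_0].
\end{equation}

Let $M\to Q$ be the space of gluings of the faces into a connection with
monodromy $\rho$. Define $M^s\to Q^s$ likewise. Everything said below about $M$
applies to $M^s$.

Some surface of a connection has index $0$. Otherwise Lemma \ref{basic}c would
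give a fixed point of $\rho$. So all indices are bounded by the number of
vertices, and we may replace $Q$ by an open substack of finite type. An
automorphism of a connection centralizes the irreducible holonomy, so it has
finite order. It is the identity over $\infty$, and hence trivial. Thus $M$ is an
algebraic space of finite type.

Let $\g_v$ be the bundle on $\PP^1$ of vertical vector fields of $Y_v$, that is,
of traceless endomorphisms. For an edge $e=(v,v')$ put
$\g_e=\g_v\cap\g_{v'}$. These bundles have rank three and degrees $0$ and $-1$.

\begin{lemma}\label{obstr}
The map $M\to Q$ has a perfect relative obstruction theory, compatible with base
change, with tangent complex
\begin{equation}\label{rel}
R\Gamma\Big(\PP^1,\big[\textstyle\bigoplus_e\g_e\to\bigoplus_v\g_v\big](-1)\Big),
\end{equation}
where the two terms are in degrees $0$ and $1$.
\end{lemma}
{\bf Proof.} The isomorphisms between the two copies of an edge form a smooth
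affine scheme over $Q\times\PP^1$, a torsor under a group scheme with Lie algebra
$\g_e$. Composition around the vertices maps the product of these schemes to
$\prod_v{\rm Aut}\,Y_v$. A gluing is a section over $\PP^1$ of the fibre over the
identity, with the value at $\infty$ prescribed by $\rho$.

The derived scheme of such sections has tangent complex (\ref{rel}). By
\cite{STV} it induces an obstruction theory on $M$, which is perfect if
(\ref{rel}) has no cohomology in degree two. The cokernel of
$\bigoplus\g_e\to\bigoplus\g_v$ has the fibre $H_0(\pi,{\rm ad}\,\rho)=0$ at
$\infty$. So it is a torsion sheaf, and its $H^1$ vanishes, as required. \qed
\vspace{2mm}

Since $\cD$ has $2F$ edges, (\ref{rel}) has rank $-2F$. The virtual pull-back
\cite{M} of $[Q_\varepsilon]$ is therefore a zero-cycle on the fibre
$M_\varepsilon$. We denote it by $[M_\varepsilon]^{\rm vir}$.

\subsection{Compactness}\label{S53}

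The next lemma is a version of a result of Whang \cite{W} on affine lines in
character varieties.

\begin{lemma}\label{rigid}
A homomorphism $\pi\to PGL_2(\C[t])$ which is admissible at $t=0$ is conjugate to
a constant one.
\end{lemma}
{\bf Proof.} By Nagao's theorem \cite[II.1.6]{S}, $PGL_2(\C[t])$ is the amalgam of
$PGL_2(\C)$ and the triangular group $B(\C[t])$ along $B(\C)$. So $\pi$ acts on the
tree of this amalgam. Suppose that it fixes no vertex, and take the minimal
invariant subtree. Its edges have nontrivial stabilizers, since $\pi$ is not a
free product.

Take a vertex of type $B(\C[t])$ in this subtree. Its stabilizer is solvable, hence
infinite cyclic. So two edges at this vertex are fixed by a common $\delta\ne1$.
The edges at the vertex form the space $\C[t]/\C$. The element $\delta$ acts on it
affinely, with the ratio of its eigenvalues as linear part. Having two fixed
points, it has equal eigenvalues. This contradicts admissibility.

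Thus $\pi$ fixes a vertex. It is of type $PGL_2(\C)$, because $\pi$ is not
solvable. \qed

\begin{lemma}\label{proper}
The spaces $M$ and $M^s$ are proper over the $\varepsilon$-line.
\end{lemma}
{\bf Proof.} We use the valuative criterion. Let $O=\C[[u]]$ and $K=\C((u))$, and
take a connection over $K$ with labels in $O$. We may replace $u$ by a root of $u$.
Put $t=1/\lambda$. The special fibre of $\PP^1_O$ defines a valuation on $K(t)$, and
$\pi$ acts by $\rho_\lambda$ on the corresponding tree of lattices.

Suppose first that $\pi$ fixes a vertex of this tree. Use it to extend all bundles
over the generic point of the special fibre. They then extend uniquely to
$\PP^1_O$, since reflexive sheaves on a regular surface are locally free. The
determinant of each edge vanishes simply along its label and nowhere else. So the
edges remain elementary transformations. The faces remain in $Q$, respectively
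$Q^s$, since a face varies in a proper family once one corner is given.

The frame at $\infty$ extends as well, because the irreducible $\rho$ fixes only the
standard lattice class in $K^2$. Finally, the extension is unique. A second fixed
vertex would give an invariant line for the holonomy on the special fibre, and so a
fixed point of $\rho$.

It remains to find a fixed vertex. Put
$f_\delta={\rm tr}^2\rho_\lambda(\delta)/\det\rho_\lambda(\delta)$, where $\delta$
runs through a finite set of generators and their pairwise products. By
\cite[I.6.5]{S}, a fixed vertex exists, after extracting a root of $u$, if all
$f_\delta$ have non-negative valuation. Each $f_\delta$ is a polynomial in $t$ with
constant term in $\C$, divided by a product of factors $1-\alpha t$, where $\alpha$
is a label.

Suppose that some coefficient of these numerators is not in $O$. Substitute
$t=u^rt'$, with the least rational $r>0$ which puts all coefficients in $O$. The
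labels now reduce to zero, and some $f_\delta$ has a nonconstant reduction. The
first part of the proof gives a connection over $\C$ with monodromy $\rho$ and zero
labels. Its holonomy lies in $PGL_2(\C[t'])$ and has a nonconstant $f_\delta$. This
contradicts Lemma \ref{rigid}. \qed
\vspace{2mm}

Virtual pull-back commutes with restriction to fibres and with push-forward under
closed embeddings \cite{M}. By Lemma \ref{proper}, the degrees of our zero-cycles
do not depend on $\varepsilon$. So (\ref{skein}) gives
\begin{equation}\label{virsum}
\deg[M_1]^{\rm vir}=\sum_s\deg[M^s_1]^{\rm vir}.
\end{equation}

\subsection{Contribution of a state}\label{S54}

\begin{lemma}\label{state}
The space $M_1^s$ is empty unless $s$ is white. For a white state,
$\deg[M_1^s]^{\rm vir}$ is the corresponding term of (\ref{sum}).
\end{lemma}
{\bf Proof.} A point of $M_1^s$ assigns, equivariantly, a surface to each region of
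the universal cover and an elementary transformation to each lifted loop.
Different loops have different labels. So each contractible loop $\ell$ contributes
an independent choice of a centre in a projective line.

On a thick piece, a non-abelian subgroup of $\pi$ acts on the surface. It would fix
the value if there were one. Hence the surface is $W$, the piece is white, and the
action does not depend on $\lambda$.

Now cross a family of $2m$ parallel loops in the class of $\delta$. The element
$\delta$ fixes exactly two sections of $W$, and every centre must lie on the
transform of one of them. If $j$ centres lie on the first section, the final index
is $|2m-2j|$. The final surface belongs to a thick piece, so $j=m$. Conversely,
every such choice gives a connection.

This description also holds over Artin rings, since $W$ has neither deformations
nor automorphisms and the fixed locus of $\delta$ is smooth. So, as a scheme,
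$M_1^s$ consists of $\prod_i\binom{2m_i}{m_i}$ copies of $(\PP^1)^{c(s)}$. On each
copy the virtual class is the top Chern class of the obstruction bundle \cite{BF}.
We find the class of this bundle in $K$-theory.

Write $h(\g)$ for the class of $R\Gamma(\PP^1,\g(-1))$. The stacks of surfaces and
of elementary transformations have tangent classes $-h(\g_v)$ and $-h(\g_e)$. A face
of $Q^s_1$ consists of two transformations with a common surface. So it contributes
$-h(\g_e)$ for each of its two arcs and $h(\g_v)$ for its diagonal.

Add the class of (\ref{rel}). The terms $h(\g_e)$ cancel, because a loop has as many
arcs as it crosses edges. Each region $R$ of the complement of the loops retracts
onto the graph of its vertices and diagonals. Hence the virtual tangent class is
\[
T^{\rm vir}=-\sum_R\chi(R)\,h(\g_R).
\]
Let $T_\ell$ be the tangent bundle of the factor $\PP^1$ of a contractible loop. The
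quotient $\g_R/\g_e$ is $T_\ell$ on the outer side of $\ell$ and $T_\ell^*$ on the
inner side. So $h(\g_R)$ increases by $T^*_\ell-T_\ell$ on entering $\ell$. The Euler
characteristics of the regions inside $\ell$ sum to one. Regions outside all
contractible loops contribute zero. Therefore
$T^{\rm vir}=\sum_\ell(T_\ell-T_\ell^*)$. The obstruction bundle has the class
$\sum_\ell T^*_\ell$, and its top Chern class has degree $(-2)^{c(s)}$. \qed

\subsection{Transversality}\label{S55}

\begin{lemma}\label{trans}
For distinct labels and generic $\rho\in\cR$, no connection with monodromy $\rho$
has a nonzero infinitesimal deformation with the same monodromy.
\end{lemma}
{\bf Proof.} {\it Step 1: the deformation complex.} For a cell $c$ of $\cD$, let
$\g_c^+$ be the sum and $\g_c^-$ the intersection of the $\g_v$ over its corners.
These bundles are dual under the trace form. Linearizing the gauge action and the
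flatness condition gives the complex
\[
\cC:\qquad\textstyle\bigoplus_v\g_v\to\bigoplus_e\g_e^+\to\bigoplus_f\g_f^+
\]
on $\PP^1$, in degrees $0,1,2$. Here $L_e\g_e^+$ is the space of variations of $L_e$
with fixed determinant, as one checks for $L_e={\rm diag}(1,\lambda-\alpha)$.
Deformations of the connection have classes in ${\mathbb H}^1(\cC)$. Those with
fixed monodromy form ${\mathbb H}^1(\cC(-1))$.

This complex is self-dual. To see it, consider the double complex
$\bigoplus_{c'\subset c}\g^+_{c'}$, in bidegree $(\dim c',2-\dim c)$. For fixed $c'$
it is the cochain complex of the dual cell, and so resolves $\g_{c'}^+$. For fixed
$c$ it resolves $\g_c^-$. Indeed, near any $\lambda$ the bundles $\g_v$ take at most
two values on $c$, each on a contractible subcomplex. Hence $\cC$ is
quasi-isomorphic to
$\bigoplus\g_f^-\to\bigoplus\g_e^-\to\bigoplus\g_v$, which is $\cC^\vee[-2]$.

The fibre of $\cC$ at $\infty$ computes $H^*(\pi,{\rm ad}\,\rho)$. For irreducible
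$\rho$ the cohomology sheaf of degree $0$ therefore vanishes, and that of degree $2$
is torsion. The sheaf $\cH$ of degree $1$ has rank $6g-6$, and
${\mathbb H}^1(\cC(-1))=H^0(\cH(-1))$. The quotient $\overline\cH$ of $\cH$ by its
torsion is self-dual, so it has degree zero.

{\it Step 2: a lower bound.} Suppose that the lemma fails. Then there is a family
of non-rigid connections, with a smooth irreducible base $X$, whose monodromy map
$X\to\cR$ is a submersion. Tangent vectors of $X$ give sections of $\overline\cH$
which span its fibre $H^1(\pi,{\rm ad}\,\rho)$ at $\infty$. A bundle of degree zero
on $\PP^1$ with this property is trivial. This has two consequences.

First, these sections span every fibre of $\overline\cH$. The fibre of $\cH$ at
$\lambda_0$ embeds in $H^1(\cC|_{\lambda_0})$. So for every finite $\lambda_0$ and at
every point of $X$,
\begin{equation}\label{rank}
\text{the variation of }\big(L_e(\lambda_0)\big)_e\text{ modulo gauge has rank}
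\ \ge6g-6.
\end{equation}
Here we use local trivializations with $\det L_e=\lambda-\alpha(e)$, so the gauge
group is a product of copies of $SL_2(\C)$.

Second, $H^0(\overline\cH(-1))=0$. Since the connections are not rigid, $\cH$ has
torsion at some finite $\lambda_0$. There $H^0(\cC|_{\lambda_0})\ne0$. In other words,
a nonzero infinitesimal gauge transformation $\xi=(\xi_v)$ fixes all $L_e(\lambda_0)$.

The pairs consisting of a point of $X$ and such a $\lambda_0$ form an algebraic set
which dominates $X$. So either one constant $\lambda_0$ serves for all of $X$, or some
$\lambda_0$ which is not a label serves for a hypersurface in $X$. We contradict
(\ref{rank}) by counting parameters modulo gauge. Recall that the centralizer of a
nonzero element of $\mathfrak{sl}_2$ is a one-dimensional abelian group, of one of two
conjugacy types.

{\it Step 3: $\lambda_0$ is not a label.} The holonomy at $\lambda_0$ centralizes
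$\xi$, so it depends on at most $2g$ parameters. This holds on a subvariety of
codimension at most one. At its generic point the rank in (\ref{rank}) is at most
$2g+1<6g-6$.

{\it Step 4: $\lambda_0$ is the label of a strip $\gamma$.} The invertible matrices
$L_e(\lambda_0)$ define, after a fixed rescaling, a flat $SL_2$-bundle on
$S\setminus\gamma$, with $\xi$ as a parallel endomorphism. The matrices on the edges
crossing $\gamma$ have rank one. They are determined up to sign by one of them,
$L=xy^{\rm T}$. It satisfies
\[
h_2L=\pm Lh_1,\qquad \xi_2L=L\xi_1,
\]
where $h_1,h_2$ are the holonomies along the two sides of $\gamma$, and
$\xi_1,\xi_2$ are the values of $\xi$ there. In particular, $x$ is an eigenvector of
$\xi_2$, and $y^{\rm T}$ is a left eigenvector of $\xi_1$.

If $\gamma$ does not separate $S$, then $\xi_1,\xi_2\neq0$. The abelian holonomy on
$S\setminus\gamma$ has $2g-1$ parameters, and $L$ has one. The total is $2g<6g-6$.

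Otherwise the two sides have genera $g_1,g_2\ge1$, and we may assume $\xi_1\ne0$. The
first side has $2g_1$ parameters, and $h_1=I$. There are finitely many directions for
$y$. A gauge transformation on the second side makes $x=(1,0)^{\rm T}$, so $L$ adds no
parameter. Then $h_2\in\pm U$, where $U$ is the unipotent stabilizer of $x$.

The element $h_2$ is a product of $g_2$ commutators. This map $SL_2^{2g_2}\to SL_2$ is
a submersion at the points with finite centralizer \cite{G}. The other points form a
set of dimension $2g_2+2\le6g_2-2$. So the preimage of $\pm U$ has dimension at most
$6g_2-2$. Conjugation by $U$ removes one more parameter, except on its fixed locus,
which has dimension $2g_2\le6g_2-3$. The total is at most
\[
2g_1+6g_2-3=6g-4g_1-3<6g-6.
\]
Thus (\ref{rank}) fails in every case. \qed
\vspace{2mm}

{\bf Proof of Theorem \ref{closed}.} By Lemma \ref{trans}, for generic $\rho$ the space
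$M_1$ is finite and reduced. Its cardinality is constant on a dense Zariski open set,
which contains an admissible $\rho$. For this $\rho$ each point contributes one to
$\deg[M_1]^{\rm vir}$. By (\ref{virsum}) and Lemma \ref{state}, this degree is
$N(\cD)$. \qed

\subsection{Regular and singular connections}

On a disc made of finitely many faces of the universal cover, a connection is given by
one surface and a free choice of one centre for each arc of a strip. Generic choices
give regular connections. So a singular connection is locally a limit of solutions of
(\ref{A}). Sometimes singular connections can be excluded.

\begin{corollary}\label{reg}
For distinct labels and generic $\rho\in\cR$, the system (\ref{A}) has at most $N(\cD)$
solutions with monodromy $\rho$. Equality holds if, for each white vertex of the
universal cover, the deck transformations which take one of its neighbours to another
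generate a non-abelian group.
\end{corollary}
{\bf Proof.} If a white surface is not $W$, its neighbours have a common value by Lemma
\ref{basic}c. The group in question fixes this value, which is impossible for generic
$\rho$. \qed
\vspace{2mm}

For example, let $\cG$ be the boundary of a $4g$-gon with opposite sides identified. It
has one vertex and $2g$ edges, and $\cD$ has $2g$ simple non-separating strips. A white
state has at most one black diagonal. So $N(\cD)=-2+2g\cdot2=4g-2$. This can be checked
directly. Each edge contributes to (\ref{A}) two simple poles, at the fixed points of its
monodromy, and a differential on $\hC$ with $4g$ simple poles has $4g-2$ zeros.

\begin{remark}{\rm
The number $\binom{2m}{m}$ is the constant term of $(q+q^{-1})^{2m}$. So the sum of
(\ref{sum}) over the two colourings of $\cD$ is the coefficient of the empty diagram in
$\gamma_1\cdots\gamma_n$, expanded in the bracelets basis of the Kauffman skein algebra
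at $A=1$. D.\,Thurston \cite{T} proved that such coefficients are non-negative. Theorem
\ref{closed} shows what they count.}
\end{remark}

\section{Conclusions}\label{S6}

We have identified solutions of Toda systems with flat families of elementary
transformations, and counted them by letting the labels coalesce. The following
questions remain open.

1) On a closed surface, $N(\cD)$ counts regular and singular connections together. Outside
the case of Corollary \ref{reg}, we have not determined how many are singular.

2) Theorem \ref{closed} concerns the additive rational system only. The elliptic system
has no continuous symmetry of the fields, so there is no monodromy to make generic. The
torus also needs a separate treatment, since its generic monodromy is reducible.

3) Our counts are over $\C$. It would be interesting to know how many solutions satisfy the
reality conditions of \cite{BG}, and so how many describe circle patterns.

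4) Modifications of bundles of higher rank should lead to similar counts for
multi-component systems, with the webs of \cite{FKK} in place of non-crossing pairings.

\end{document}
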